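\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,tikz-cd,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\on}{\operatorname}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Maps}{\on{Maps}}
\newcommand{\Sat}{\on{Sat}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pres}{\on{pres}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\sIC}{\IC^{\frac{\infty}{2}}_{P,\Ran}}
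\newcommand{\bj}{\mathbf{j}_!}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\chG}{\check{G}}
\newcommand{\chM}{\check{M}}
\newcommand{\chP}{\check{P}}
\newcommand{\chN}{\check{N}_P}
\newcommand{\cnp}{\check{\mathfrak{n}}_P}

\begin{document}

\title{Parabolic Jacquet functors and restriction to the Levi Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F\ae rgeman--Hayash that, over the Ran space, the geometric Casselman--Shalika equivalence turns the two parabolic Jacquet functors into restriction to the dual Levi subgroup and into Lie algebra cohomology. The point is that $!$-restriction of Whittaker sheaves to the affine Grassmannian of the Levi is the functor of highest weight vectors, and that both Jacquet functors arise from this one by extension of scalars.

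The argument is local and treats all parabolics at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Framework}
Let $X$ be a smooth connected projective curve over an algebraically closed field $k$ of characteristic zero. We consider a connected reductive group $G$, a parabolic $P=MN_P\subseteq G$, and the Langlands dual data $\chP=\chM\chN\subseteq\chG$.

\subsubsection{}
The geometric Casselman--Shalika equivalence
\[
\CS_G:\Whit(\Gr_{G,\Ran})\simeq\Rep(\chG)_{\Ran}
\]
describes Whittaker D-modules on the Beilinson--Drinfeld Grassmannian in terms of $\chG$. There are two \emph{Jacquet functors}
\[
\Jac^M_!,\ \Jac^M_{!*}:\Whit(\Gr_{G,\Ran})\to\Whit(\Gr_{M,\Ran}).
\]
Their kernels are the $!$-extension $\bj$ of the dualizing sheaf of the semi-infinite orbit $\Gr_{N_P,\Ran}$, and the semi-infinite IC-sheaf $\sIC$. F\ae rgeman and Hayash \cite{FH} computed both functors on the dual side. Our goal is a shorter proof of their theorem.

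\subsection{Some context}

\subsubsection{}
When $P$ is a Borel subgroup, the description of $\Jac^M_!$ is due, in a dual form, to Raskin \cite{Ra}. He uses \cite{BG} together with a vanishing theorem for the Whittaker cohomology of Zastava spaces, which he obtains as a limiting case of the Casselman--Shalika formula \cite[\S3]{Ra}. The case of a general parabolic is an input to \cite{CR}, and through it to \cite{GLC3}.

The semi-infinite IC-sheaf and its description by Drinfeld--Pl\"ucker structures are due to Gaitsgory \cite{Ga1,Ga2}. Parabolic versions were developed in \cite{DL1,DL2,Ha,FH}.

\subsubsection{}
The proof in \cite{FH} runs as follows. The Hecke property of $\sIC$ reduces the computation of $\Jac^M_{!*}$ to its value on the vacuum. A transitivity theorem for Jacquet functors reduces this to the Borel case. There the semi-infinite IC-sheaf is compared, by way of Drinfeld's compactification, with the IC-sheaf of the Zastava space, and Raskin's vanishing theorem is applied. (An alternative to this last step, modeled on \cite{GL}, is sketched.) Finally, $\Jac^M_!$ is recovered by Koszul duality.

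\subsection{Why is there a shorter proof?}

\subsubsection{}
Consider the commutative algebras
\[
\cB:=R\Gamma(\chN\backslash\chG,\cO),\qquad \cA:=H^0(\cB)
\]
in $\Rep(\chM\times\chG)$. The delta sheaf $\delta$ of the unit section of $\Gr_{G,\Ran}$ is a module for $\cA_{\Ran}$, and the definition of the semi-infinite IC-sheaf in \cite{FH} is
\begin{equation}\label{eq:IC}
\sIC:=\cO(\chG)_{\Ran}\underset{\cA_{\Ran}}{\otimes}\delta.
\end{equation}

We apply the Casselman--Shalika formula \emph{before} forming this tensor product. The sheaf $\delta$ is not a semi-infinite sheaf, but it is still the kernel of a functor between Whittaker categories, namely $!$-restriction along $\Gr_M\to\Gr_G$. Since the irreducible Whittaker sheaves are clean, this functor can be computed by inspection: it sends the irreducible representation of $\chG$ of highest weight $\lambda$ to that of $\chM$. Its kernel on the dual side is therefore $\cA$, and we check that it is $\cA$ as an $\cA$-module. The theorem for $\Jac^M_{!*}$ becomes the identity $\cO(\chG)\otimes_{\cA}\cA=\cO(\chG)$.

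\subsection{Jacquet functors}

\subsubsection{}
Here is the statement. Definitions and normalizations are given in Section \ref{S:players}.

\begin{thm}[{\cite[Theorem 1.4.3.1]{FH}}]\label{t:main}
The following squares commute:
\[
\begin{tikzcd}[column sep=large]
\Whit(\Gr_{G,\Ran}) \arrow[r,"\Jac^M_!"] \arrow[d,"\CS_G"'] & \Whit(\Gr_{M,\Ran}) \arrow[d,"\CS_M"] \\
\Rep(\chG)_{\Ran} \arrow[r,"{C^\bullet(\cnp,-)}"'] & \Rep(\chM)_{\Ran},
\end{tikzcd}
\]
\[
\begin{tikzcd}[column sep=large]
\Whit(\Gr_{G,\Ran}) \arrow[r,"\Jac^M_{!*}"] \arrow[d,"\CS_G"'] & \Whit(\Gr_{M,\Ran}) \arrow[d,"\CS_M"] \\
\Rep(\chG)_{\Ran} \arrow[r,"\on{Res}^{\chG}_{\chM}"'] & \Rep(\chM)_{\Ran}.
\end{tikzcd}
\]
\end{thm}

\subsubsection{}
Write $J_K$ for the functor with kernel $K$. Both squares are cases of one formula.

\begin{thm}\label{t:kernel}
Let $\cN$ be an $\cA_{\Ran}$-module in $\Rep(\chM\times\chG)_{\Ran}$, and let $K=\cN\otimes_{\cA_{\Ran}}\delta$. Then, functorially in $\cN$ and in $V\in\Rep(\chG)_{\Ran}$,
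\[
\CS_M\circ J_K\circ\CS_G^{-1}(V)\simeq(\cN\otimes V)^{\chG}.
\]
\end{thm}

The second square is the case $\cN=\cO(\chG)_{\Ran}$. The first is the case $\cN=\cB_{\Ran}$, because of:

\begin{thm}\label{t:standard}
There is a canonical isomorphism $\cB_{\Ran}\otimes_{\cA_{\Ran}}\delta\simeq\bj$.
\end{thm}

\subsubsection{What is borrowed}
The new ingredient is Theorem \ref{t:kernel}. It replaces the transitivity theorem, the reduction to a Borel subgroup, the local-to-global comparison and the vanishing theorem. The idea that the vanishing ultimately comes from the Casselman--Shalika formula is Raskin's. Encoding functors $\Rep(\chG)\to\Rep(\chM)$ by their kernels is the point of view of \cite{CR}. For spherical rather than Whittaker sheaves, restriction to $\Gr_M$ is studied in \cite{Ma}.

Theorem \ref{t:standard} is due to F\ae rgeman--Hayash \cite[\S4.5]{FH}, and we reprove it. Like theirs, our proof rests on parabolic restriction of spherical sheaves. In place of their bar construction and colimit formula we use one finite Koszul complex, a device taken from Arkhipov--Bezrukavnikov \cite{AB}.

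From \cite{FH} we use only definitions. The substantial results that we quote are geometric Satake, with its compatibility with Levi subgroups, and the Casselman--Shalika theorem.

\subsection{Organization of the paper}

Section \ref{S:notation} fixes notation, and Section \ref{S:players} defines the objects in Theorem \ref{t:main}.

In Section \ref{S:whit}, we prove Theorem \ref{t:kernel} and deduce the second square.

In Section \ref{S:standard}, we prove Theorem \ref{t:standard} and deduce the first square.

The appendices concern the definitions. Appendix \ref{S:drpl} constructs the action of $\cA_{\Ran}$ on $\delta$, and Appendix \ref{S:compare} reconciles the two descriptions of the Jacquet functors given in \cite{FH}.

\section{Notation}\label{S:notation}

\subsection{Categorical conventions}

\subsubsection{}
Categories are presentable, stable and $k$-linear, and $D(Y)$ is the category of D-modules on $Y$. The functors $f_!$ and $f^*$ are applied only to (ind-)holonomic objects. \emph{Fiber} means $!$-fiber, and ULA means universally locally acyclic. A category, object or functor over $\Ran$ is a compatible system of such over the powers $X^I$, functors being continuous and $D(X^I)$-linear.

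\subsubsection{}\label{s:points}
An object of a $D(X^I)$-module category vanishes if its fibers at all geometric points do, since direct images from such points generate $D(X^I)$. All our constructions commute with extension of $k$. So to prove that a morphism compatible with factorization is invertible, it is enough to treat its fiber at a point $x\in X(k)$.

\subsection{Lie theory notation}

\subsubsection{}
Fix a maximal torus $T\subseteq M$ and a Borel subgroup $TN\subseteq P$. Let $N^-$ and $P^-$ be the opposite subgroups, and put $N_M^-=N^-\cap M$. Let $2\rho$ and $2\rho_M$ be the sums of the positive roots of $G$ and $M$, and put $\rho_P=\rho-\rho_M$.

We write $V^\lambda$ and $V^\lambda_{\chM}$ for the irreducible representations of $\chG$ and $\chM$ of highest weight $\lambda$, and $e^\lambda$ for $V^\lambda_{\chM}$ when it is one-dimensional. For dominant $\lambda$ we have $H^0(\chN,V^\lambda)=V^\lambda_{\chM}$, so
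\begin{equation}\label{eq:A}
\cA=\bigoplus_{\lambda\text{ dominant}}V^\lambda_{\chM}\boxtimes(V^\lambda)^*.
\end{equation}

\subsection{Representations over the Ran space}

\subsubsection{}\label{s:fact}
We use the formalism of \cite[\S6]{Ra} and \cite{Ga2}. For an affine algebraic group $H$ and a commutative algebra $R\in\Rep(H)$, put
\[
\Rep(H)_{\Ran}=\colim_{I\twoheadrightarrow J}\Rep(H^I)\otimes D(X^J),\qquad
R_{\Ran}=\colim_{I\twoheadrightarrow J}R^{\boxtimes I}\boxtimes\omega_{X^J},
\]
with colimits over the twisted arrow category of non-empty finite sets and surjections. Over a fixed $X^I$ there are similar formulas, indexed by $I\twoheadrightarrow J\twoheadrightarrow J'$. Both constructions factorize, have fibers $\Rep(H)$ and $R$ at a point of $X$, and are symmetric monoidal for the pointwise tensor product. There is a symmetric monoidal functor $\Rep(H^I)\to\Rep(H)_{X^I}$, which we omit from the notation, and a map of algebras $R^{\boxtimes I}\to R_{X^I}$.

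\subsubsection{}\label{s:adjoints}
For $f:H\to H'$, the restriction functor $f^*:\Rep(H')_{X^I}\to\Rep(H)_{X^I}$ has a continuous $D(X^I)$-linear right adjoint $f_*$. Indeed, the transition functors in the colimits have such right adjoints. The colimits are therefore limits along these adjoints, and $f_*$ is computed term by term. In particular $f_*$ commutes with base change and is defined over $\Ran$.

For $\chG\to1$ this gives $(-)^{\chG}$. The functor $C^\bullet(\cnp,-)$ is restriction to $\chP$, followed by $f_*$ for $f:\chP\to\chM$.

\section{The main geometric players}\label{S:players}

Grassmannians $\Gr_H$, loop groups $\fL H$ and arc groups $\fL^+H$ are taken over $\Ran$, unless we say that we work over $X^I$ or at a point $x$.\footnote{As in \cite{FH}, two standard twists are left out of the notation. Loop groups are twisted by a $T$-torsor, the same one for $G$ and $M$, so that the Whittaker character is defined over $\Ran$. The commutativity constraints on representations of $\chG$, $\chP$ and $\chM$ are twisted by the central element $2\rho(-1)$, so that they match fusion.}

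\subsection{Kernels}

\subsubsection{}
Let $\cK=D(\fL^+M\backslash\Gr_G)$, and consider
\[
\pi:\Gr_M\underset{\Ran}{\times}\Gr_G\to\fL^+M\backslash\Gr_G,\qquad(m,g)\mapsto m^{-1}g.
\]
An object $K\in\cK$ defines an $\fL M$-equivariant functor
\[
J_K:D(\Gr_G)\to D(\Gr_M),\qquad J_K(\cF)=\on{pr}_{M,*}\bigl(\pi^!K\overset{!}{\otimes}\on{pr}_G^!\cF\bigr).
\]
At a point $x$, the fiber of $J_K(\cF)$ at $t^\mu$ is the de Rham cohomology
\begin{equation}\label{eq:fiber}
C_{\mathrm{dR}}\bigl(\Gr_G,\,K\overset{!}{\otimes}(t^{-\mu}\cdot\cF)\bigr).
\end{equation}
Let $\delta\in\cK$ be the direct image of the dualizing sheaf along the unit section. Then $\pi^!\delta$ is the dualizing sheaf of the graph of $i:\Gr_M\to\Gr_G$, so $J_\delta=i^!$.

\subsubsection{}
The same formula defines the Hecke actions of $\Sph_G=D(\fL^+G\backslash\Gr_G)$ on $D(\Gr_G)$ and of $\Sph_M$ on $D(\Gr_M)$. Convolution is composition of kernels, so $K\mapsto J_K$ is a functor of $(\Sph_M,\Sph_G)$-bimodule categories:
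\begin{equation}\label{eq:compose}
J_{S\star K\star S'}\simeq J_S\circ J_K\circ J_{S'}.
\end{equation}

\subsubsection{}\label{s:SI}
Let $\SI\subseteq\cK$ be the full subcategory of $\fL N_P$-equivariant objects. It is stable under colimits and under both actions. Let $j:S^0_P=\Gr_{N_P}\to\Gr_G$ be the $\fL N_P$-orbit of the unit section, and put $\bj=j_!\omega\in\SI$.

Since $\fL N_P$ is a union of pro-unipotent groups, restriction to the unit section is fully faithful on equivariant sheaves on $S^0_P$. Hence the natural map $\delta\to\bj$ induces
\begin{equation}\label{eq:universal}
\Hom(\bj,\cF)\xrightarrow{\ \sim\ }\Hom(\delta,\cF),\qquad\cF\in\SI.
\end{equation}

\subsection{Geometric Satake}

\subsubsection{}
Let $\Sat_G:\Rep(\chG)_{\Ran}\to\Sph_G$ be the monoidal factorizable Satake functor \cite{MV}, \cite[\S6]{Ra}. At a point it sends $V^\lambda$ to the IC-sheaf $\IC^\lambda$ of $\overline{\Gr}{}^\lambda_G$. It sends finite-dimensional representations of $\chG^I$, fully faithfully, to ULA sheaves over $X^I$ with perverse fibers.

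Following \cite[\S4.3]{FH}, we let $\Sat_M$ be the Satake functor of $M$ followed by the shift $[-\langle2\rho_P,\theta\rangle]$ on the component of $\Gr_M$ indexed by $\theta\in\pi_1(M)$. Through these two functors $\Rep(\chM\times\chG)_{\Ran}$ acts on $\cK$. We denote the action by $\star$, and also write $W\star K\star V$ for $(W\boxtimes V)\star K$.

\subsubsection{}
We need the two extreme Mirkovi\'c--Vilonen intersections \cite[\S3]{MV}. At a point $x$, and for $\lambda$ dominant,
\begin{equation}\label{eq:MV}
(\fL N^-\cdot t^\lambda)\cap\overline{\Gr}{}^\lambda_G=\{t^\lambda\},\qquad
(\fL N\cdot t^\lambda)\cap\overline{\Gr}{}^\lambda_G=\fL^+N\cdot t^\lambda,
\end{equation}
and the second is open in $\Gr^\lambda_G$.

\subsection{Whittaker categories}

\subsubsection{}
Let $\Whit(\Gr_G)\subseteq D(\Gr_G)$ consist of the objects that are $\fL N^-$-equivariant against a fixed non-degenerate character. Define $\Whit(\Gr_M)$ by restricting the character to $\fL N_M^-$. Every $J_K$ is $\fL M$-equivariant, and so maps $\Whit(\Gr_G)$ to $\Whit(\Gr_M)$.

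The vacuum $\psi_G\in\Whit(\Gr_G)$ is the extension from $\Gr_{N^-}$ of the equivariant sheaf whose restriction to the unit section is $\omega_{\Ran}$. This extension is clean, that is, the $!$- and $*$-extensions agree. We define $\psi_M$ likewise.

\begin{thm}[\cite{FGV}, {\cite[\S6]{Ra}}]\label{t:CS}
The functor $V\mapsto J_{\Sat_G(V)}(\psi_G)$ is an equivalence $\Rep(\chG)_{\Ran}\to\Whit(\Gr_G)$. At a point $x$, it sends $V^\lambda$ to a sheaf that is cleanly extended from the orbit $\fL N^-\cdot t^{-\lambda}$.
\end{thm}

We let $\CS_G$ be the inverse equivalence, and define $\CS_M$ in the same way from $\Sat_M$ and $\psi_M$.

\begin{rem}
Thus $\CS_G$ and $\CS_M$ take the vacuum to the unit and are linear for the actions in \eqref{eq:compose}. This is how they are used in \cite[\S6.4]{FH}. The orbit of $t^{-\lambda}$ appears because $J_S$ is right convolution with the pullback of $S$ under inversion. The other common labeling, recalled in \cite[\S6.1]{FH}, attaches $V^\lambda$ to $t^{w_0\lambda}$ and differs by the Chevalley involution. With that labeling, $\cnp$ has to be read as the opposite nilradical in Theorem \ref{t:main}.
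\end{rem}

\subsection{Drinfeld--Pl\"ucker structure and the Jacquet functors}

\subsubsection{}
By \eqref{eq:A} and duality, an action of $\cA_{\Ran}$ on $\delta$ gives, at each point $x$, maps
\[
a_\lambda:V^\lambda_{\chM}\star\delta\to\delta\star V^\lambda,\qquad\lambda\text{ dominant}.
\]
The source is $i_*\IC^\lambda_M[-\langle2\rho_P,\lambda\rangle]$ and the target is $\IC^\lambda$. Both are supported on $\overline{\Gr}{}^\lambda_G$, and both $!$-restrict to $\omega[-\langle2\rho,\lambda\rangle]$ on $\Gr^\lambda_M$.

\begin{prop}\label{p:drpl}
There is an action of $\cA_{\Ran}$ on $\delta$, compatible with factorization, such that each $a_\lambda$ induces an isomorphism on fibers at $t^\lambda$.
\end{prop}

The action of \cite[Appendix B]{FH}, which enters \eqref{eq:IC}, has this property by its definition. Our arguments apply to any such action. For completeness, we construct one in Appendix \ref{S:drpl}.

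\subsubsection{}
As in \cite[\S6.2]{FH}, the Jacquet functors $\Jac^M_!$ and $\Jac^M_{!*}$ are the functors $J_K$ on Whittaker categories for $K=\bj$ and $K=\sIC$.

\section{Restriction to the Levi and the Casselman--Shalika formula}\label{S:whit}

\subsection{The kernel of restriction}

\subsubsection{}
Let $\mathrm{Fun}$ be the category of functors $\Rep(\chG)_{\Ran}\to\Rep(\chM)_{\Ran}$ over $\Ran$. It is a module category for $\Rep(\chM\times\chG)_{\Ran}$, by the rule
\[
\bigl((W\boxtimes U)\star\phi\bigr)(V)=W\otimes\phi(U\otimes V).
\]
By \eqref{eq:compose}, we have a continuous $\Rep(\chM\times\chG)_{\Ran}$-linear functor
\[
\Phi:\cK\to\mathrm{Fun},\qquad K\mapsto\CS_M\circ J_K\circ\CS_G^{-1}.
\]
In particular $\Phi(\delta)$ is an $\cA_{\Ran}$-module. Let $\inv\in\mathrm{Fun}$ send $V$ to $V^{\chG}$ with the trivial action of $\chM$. Then $(\cN\star\inv)(V)=(\cN\otimes V)^{\chG}$.

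\begin{proof}[Proof of Theorem \ref{t:kernel}]
We will construct an isomorphism of $\cA_{\Ran}$-modules
\[
\alpha:\cA_{\Ran}\star\inv\to\Phi(\delta).
\]
This suffices, because it gives
\[
\Phi\bigl(\cN\underset{\cA_{\Ran}}{\otimes}\delta\bigr)\simeq\cN\underset{\cA_{\Ran}}{\otimes}\Phi(\delta)\simeq\cN\star\inv.
\]

\step1 We have $\Gr_M\cap\Gr_{N^-}=\Gr_{N^-_M}$. Indeed, the intersection may be formed in the subfunctor $\Gr_{P^-}$ of $\Gr_G$, and the retraction $\Gr_{P^-}\to\Gr_M$ sends $\Gr_{N^-}$ to $\Gr_{N_M^-}$. Base change now gives $i^!\psi_G\simeq\psi_M$. In other words, $\Phi(\delta)$ takes the unit to the unit. We obtain a natural map
\[
\inv(V)\simeq\Phi(\delta)(V^{\chG})\to\Phi(\delta)(V).
\]
Let $\alpha$ be its extension to the free module $\cA_{\Ran}\star\inv$.

\step2 The map $\alpha$ is compatible with factorization. By \S\ref{s:points}, we may work at a point $x$ and evaluate on an irreducible representation $V^\lambda$. By \eqref{eq:A} we have $(\cA\otimes V^\lambda)^{\chG}=V^\lambda_{\chM}$. By construction, $\alpha(V^\lambda)$ is obtained by applying $K\mapsto\CS_M(J_K(\psi_G))$ to the composition
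\[
V^\lambda_{\chM}\star\delta\xrightarrow{\ \mathrm{coev}\ }V^\lambda_{\chM}\star\delta\star(V^\lambda)^*\star V^\lambda\xrightarrow{\ \mathrm{act}\ }\delta\star V^\lambda,
\]
which is $a_\lambda$. So we must show that
\begin{equation}\label{eq:key}
J_{a_\lambda}(\psi_G):J_{\Sat_M(V^\lambda_{\chM})}(\psi_M)\to i^!J_{\Sat_G(V^\lambda)}(\psi_G)
\end{equation}
is invertible.

\step3 Since \eqref{eq:key} is a map of Whittaker sheaves on $\Gr_M$, it is enough to consider its fibers at the points $t^\mu$. For $\mu\neq-\lambda$ both fibers vanish, by Theorem \ref{t:CS} for $M$ and for $G$.

Let $\mu=-\lambda$. The sheaf $t^\lambda\cdot\psi_G$ is $*$-extended from $\fL N^-\cdot t^\lambda$, and its fiber at $t^\lambda$ is $k$. By \eqref{eq:MV}, this orbit meets $\overline{\Gr}{}^\lambda_G$ only in $t^\lambda$. So for $K$ supported on $\overline{\Gr}{}^\lambda_G$, formula \eqref{eq:fiber} identifies the fiber of $J_K(\psi_G)$ at $t^{-\lambda}$ with the fiber of $K$ at $t^\lambda$, functorially in $K$. The fiber of \eqref{eq:key} at $t^{-\lambda}$ is therefore the fiber of $a_\lambda$ at $t^\lambda$, which is invertible.
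\end{proof}

\subsection{The $!*$-Jacquet functor}

\subsubsection{}
It remains to recognize the two functors on the dual side.

\begin{lem}\label{l:spectral}
Functorially in $V\in\Rep(\chG)_{\Ran}$, we have
\[
(\cO(\chG)_{\Ran}\otimes V)^{\chG}\simeq\on{Res}^{\chG}_{\chM}(V),\qquad
(\cB_{\Ran}\otimes V)^{\chG}\simeq C^\bullet(\cnp,V).
\]
\end{lem}

\begin{proof}
Let $H$ be $\chM$ or $\chP$. Let $h:H\to\chM$ be the projection, and let $f:H\to\chM\times\chG$ be given by $h$ and the inclusion. The algebra $R=f_*k$ is $\cO(\chG)$ or $\cB$, respectively. The counit $f^*R\to k$ is a map of commutative algebras, so it induces a map from $f^*R_{\Ran}$ to the unit. The composition
\[
h^*\bigl((R_{\Ran}\otimes V)^{\chG}\bigr)\to f^*(R_{\Ran}\otimes V)\to V|_H
\]
is adjoint to a map $(R_{\Ran}\otimes V)^{\chG}\to h_*(V|_H)$, compatible with factorization. At a point, this map is invertible by the projection formula $f_*k\otimes V\simeq f_*(V|_H)$. We conclude by \S\ref{s:points} and \S\ref{s:adjoints}.
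\end{proof}

The second square of Theorem \ref{t:main} follows from \eqref{eq:IC}, Theorem \ref{t:kernel} and Lemma \ref{l:spectral}.

\section{The standard semi-infinite sheaf}\label{S:standard}

We prove Theorem \ref{t:standard} by checking the universal property \eqref{eq:universal}.

\subsection{Parabolic restriction}

\subsubsection{}\label{s:pres}
We work over $X^I$. Consider $\Gr_G\xleftarrow{p}\Gr_P\xrightarrow{q}\Gr_M$. For holonomic $K\in\cK$, put $\pres(K)=q_!p^*K\in\Sph_M$. We recall two standard facts; see \cite[\S\S5.3.27--31]{BD}, \cite[\S15]{BR} and \cite[\S IV.4]{Re}.
\begin{enumerate}
\item The components $\Gr_P^\theta$, $\theta\in\pi_1(M)$, decompose $\Gr_G$ into locally closed pieces. The union of the pieces with $\theta'\leq\theta$ is closed, and a subscheme of finite type meets finitely many pieces.
\item For finite-dimensional representations $V$ of $\chG^I$, we have $\pres(\Sat_G(V))\simeq\Sat_M(V|_{\chM^I})$. This isomorphism is natural in $V$ and compatible with fusion, that is, with factorization and with restriction to diagonals and to points.
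\end{enumerate}

\begin{lem}\label{l:orth}
Let $c\in\cK$ be bounded holonomic, with support of finite type over $X^I$. If $\pres(c)=0$, then $\Hom(c,\cF)=0$ for all $\cF\in\SI$.
\end{lem}

\begin{proof}
By (1), the complex $\Hom(c,\cF)$ has a finite filtration with associated graded $\Hom(p^*c,p^!\cF)$. Since $\fL N_P$ acts transitively on the fibers of $q$, we have $p^!\cF\simeq q^!\cF'$ with $\cF'=i^!\cF$. So the associated graded is $\Hom(\pres(c),\cF')=0$.
\end{proof}

\subsubsection{}\label{s:bar}
Let $U,W,W'$ be finite-dimensional representations of $(\chM\times\chG)^I$. We also view them as representations of the diagonal $\chM^I$. The maps $p$ and $q$ are $\fL M$-equivariant, so $\pres$ commutes with the action of finite-dimensional representations of $\chM^I$. Hence (2) gives
\[
\pres(W\star\delta)\simeq\Sat_M(W).
\]
A morphism $a:W\star\delta\to W'\star\delta$ therefore induces an $\chM^I$-linear map $\overline{a}:W\to W'$. This assignment respects composition and fusion. If $a$ comes from a map $W\to W'$, then $\overline{a}$ is that map.

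\begin{lem}\label{l:bar}
\textup{(a)} We have $\overline{U\star a}=\id_U\otimes\overline{a}$.

\textup{(b)} At a point $x$, let $a:V^\lambda_{\chM}\star\delta\to\delta\star V^\lambda$ be non-zero on fibers at $t^\lambda$. Then $\overline{a}\neq0$.
\end{lem}

\begin{proof}
(a) Push $\omega_{X^I}\boxtimes a$ forward along the closed embedding $X^I\times\Gr_{G,X^I}\to\Gr_{G,X^I\times X^I}$, and act by $U$ at the first $I$-tuple of points. This gives a morphism
\[
b:(U\boxtimes W)\star\delta\to(U\boxtimes W')\star\delta
\]
over $X^I\times X^I$. Where the two tuples are disjoint, $b$ is $\id_{U\star\delta}\boxtimes a$. Hence $\overline{b}=\id_U\otimes\overline{a}$. On the diagonal, $b$ is $U\star a$.

(b) By \eqref{eq:MV} and $\fL^+M$-equivariance, $q^{-1}(\Gr^\lambda_M)$ meets $\overline{\Gr}{}^\lambda_G$ in $\fL^+P\cdot t^\lambda$. This is open in $\Gr^\lambda_G$, and it is a bundle of affine spaces over $\Gr^\lambda_M$ with section $i$. On it, $a$ is up to a shift a non-zero multiple of the canonical map $i_*\omega\to\omega$. The functor $q_!$ takes this map to an isomorphism, because affine spaces are contractible.
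\end{proof}

\subsection{A Koszul complex}

\subsubsection{}\label{s:koszul}
Let $\gamma$ be the sum of the roots of $\cnp$. It is a dominant coweight of $G$, and the roots orthogonal to it are exactly those of $M$. Put $E=e^{-\gamma}\boxtimes V^\gamma$. The inclusion $E^*\subseteq\cA$ from \eqref{eq:A} is an invariant element $s\in E\otimes\cA$. Form the complexes of $\cA$-modules
\[
\kappa=[\cA\to E\otimes\cA\to\Lambda^2E\otimes\cA\to\cdots],\qquad
Q=[E\otimes\cA\to\Lambda^2E\otimes\cA\to\cdots],
\]
both starting in degree $0$ and with differential $\wedge s$. The map $s:\cA\to Q$ has cone $\kappa[1]$. Write $Q^n$ for the $n$-th tensor power of $Q$ over $\cA$.

\begin{lem}\label{l:koszul}
The multiplication $\cB\otimes_{\cA}\cB\to\cB$ is invertible. Moreover, as $\cA$-modules in $\Rep(\chM\times\chG)$ receiving a map from $\cA$,
\[
\cB\simeq\colim\bigl(\cA\xrightarrow{s}Q\xrightarrow{\id\otimes s}Q^2\xrightarrow{\id\otimes s}\cdots\bigr).
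\]
\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be a basis of $E^*\subseteq\cA$. These functions are homogeneous coordinates for the affine morphism $\chN\backslash\chG\to\chP\backslash\chG\hookrightarrow\mathbb{P}(V^\gamma)$. So the loci $f_l\neq0$ form an affine open cover of $\chN\backslash\chG$, with coordinate rings $\cA[f_l^{-1}]$. After forgetting the group action, $\cB$ is thus the \v{C}ech complex
\[
\prod_l\cA[f_l^{-1}]\to\prod_{l<l'}\cA[(f_lf_{l'})^{-1}]\to\cdots,
\]
and the cone $C$ of $\cA\to\cB$ vanishes after inverting any $f_l$. Hence $\cB\otimes_{\cA}C=0$, which is the first claim.

Let $L$ be the colimit. We show that both maps $\cB\to L\otimes_{\cA}\cB\leftarrow L$ are invertible, and for this we may forget the group action. The complex $\kappa$ is exact after inverting any $f_l$. So $\kappa\otimes_{\cA}\cB=0$, and the first map is invertible.

The cone of the second map is $L\otimes_{\cA}C$. The complex $C$ is bounded, and each of its cohomology classes is killed by a power of the ideal $(f_1,\dots,f_r)$. So $C$ is built by shifts, extensions and filtered colimits from modules $C'$ killed by this ideal. For such $C'$ the transition maps $Q^n\otimes_{\cA}C'\to Q^{n+1}\otimes_{\cA}C'$ are zero. Hence $L\otimes_{\cA}C=0$.
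\end{proof}

\subsection{The $!$-Jacquet functor}

\subsubsection{}
We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{t:standard}]
Put $K=\cB_{\Ran}\otimes_{\cA_{\Ran}}\delta$. By \eqref{eq:universal} and the Yoneda lemma, it suffices to show that $K\in\SI$ and that the cone of $\delta\to K$ is left orthogonal to $\SI$. We prove both assertions over each $X^I$.

\step1 The natural map $\cB^{\boxtimes I}\otimes_{\cA^{\boxtimes I}}\cA_{X^I}\to\cB_{X^I}$ is invertible. Indeed, each of its fibers is a tensor product of multiplication maps $\cB\otimes_{\cA}\cdots\otimes_{\cA}\cB\to\cB$.

Now apply \S\ref{s:koszul} to the pair $\chP^I\subseteq\chG^I$. From here on $E$, $s$, $\kappa$ and $Q$ refer to this pair. We get
\[
K\simeq\cB^{\boxtimes I}\underset{\cA^{\boxtimes I}}{\otimes}\delta\simeq\colim_nK_n,\qquad K_n:=Q^n\underset{\cA^{\boxtimes I}}{\otimes}\delta.
\]

\step2 We show that $K\in\SI$. Since $Q^n$ is a finite complex of free modules, $K_n$ is a finite extension of shifts of objects
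\[
(e^{-m\gamma})^{\boxtimes I}\star\delta\star V,\qquad m\geq n,\quad V\in\Rep(\chG^I).
\]
Locally on $X^I$, choose an equation $t$ of the divisor $\sum_{l\in I}x_l$ in its formal neighborhood. Up to a shift, the displayed object is the translate of $\Sat_G(V)$ by $t^{-m\gamma}$. It is therefore equivariant for
\[
N_m:=t^{-m\gamma}\cdot\fL^+N_P\cdot t^{m\gamma}.
\]
As $\gamma$ is positive on the roots of $N_P$, the pro-unipotent groups $N_m$ increase and exhaust $\fL N_P$. So $K_n$ is $N_m$-equivariant whenever $n\geq m$. The colimit $K$ is then equivariant for every $N_m$.

\step3 Put $c=\kappa\otimes_{\cA^{\boxtimes I}}\delta$. We claim that $\pres(c)=0$. Let $\sigma:\delta\to E\star\delta$ be induced by $s$. The object $c$ has a finite filtration with graded pieces $\Lambda^nE\star\delta[-n]$ and connecting maps
\[
\Lambda^nE\star\delta\xrightarrow{\ \Lambda^nE\star\sigma\ }(\Lambda^nE\otimes E)\star\delta\to\Lambda^{n+1}E\star\delta.
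\]
By Lemma \ref{l:bar}(a), $\pres(c)$ has a finite filtration with graded pieces $\Sat_M(\Lambda^nE)[-n]$ and connecting maps $\Sat_M(\wedge v)$, where $v=\overline{\sigma}(1)\in E$.

At a tuple of distinct points, $\sigma$ is the external product of the maps $e^{-\gamma}\star a_\gamma$. So $v\neq0$ by Lemma \ref{l:bar}. The Koszul complex $(\Lambda^\bullet E,\wedge v)$ of a non-zero vector is exact. On each component of $\Gr_M$ the functor $\Sat_M$ is t-exact up to a shift, so the spectral sequence of the filtration gives $\pres(c)=0$.

\step4 Let $\cF\in\SI$. For any finite-dimensional representation $W$ of $(\chM\times\chG)^I$, Lemma \ref{l:orth} gives
\[
\Hom(W\star c,\cF)\simeq\Hom(c,W^*\star\cF)=0.
\]
The cone of $Q^n\to Q^{n+1}$ is $Q^n\otimes_{\cA^{\boxtimes I}}\kappa[1]$. So the cone of $K_n\to K_{n+1}$ is a finite extension of shifts of objects $W\star c$. Since $K_0=\delta$, we conclude that
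\[
\Hom(K,\cF)\simeq\lim_n\Hom(K_n,\cF)\simeq\Hom(\delta,\cF).\qedhere
\]
\end{proof}

The first square of Theorem \ref{t:main} follows from Theorem \ref{t:standard}, Theorem \ref{t:kernel} with $\cN=\cB_{\Ran}$, and Lemma \ref{l:spectral}. This completes the proof of Theorem \ref{t:main}.

\appendix

\section{Construction of the Drinfeld--Pl\"ucker structure}\label{S:drpl}

We prove Proposition \ref{p:drpl}, using only \S\ref{s:pres} and \S\ref{s:bar}. Other constructions are in \cite{Ga2}, \cite[Appendix B]{FH} and \cite{DL2}.

\subsection{Maps to the delta sheaf}

\subsubsection{}
All higher coherences will follow from the next lemma.

\begin{lem}\label{l:maps}
Let $W$ be a representation of $(\chM\times\chG)^I$ in degree $0$. Over $X^I$, the space $\Maps(W\star\delta,\delta)$ is discrete, and $a\mapsto\overline{a}$ identifies it with the set of $\chP^I$-invariant functionals on $W$.
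\end{lem}

\begin{proof}
Both sides take direct sums to products, so we may assume $W=V^\mu_{\chM}\boxtimes(V^\lambda)^*$, where $\mu$ and $\lambda$ are coweights of $G^I$. The invariant functionals form a line if $\mu=\lambda$, and vanish otherwise. By duality, which is compatible with $a\mapsto\overline{a}$ by Lemma \ref{l:bar}(a),
\[
\Hom(W\star\delta,\delta)\simeq\Hom\bigl(\Sat_M(V^\mu_{\chM}),\,i^!\Sat_G(V^\lambda)\bigr).
\]

\step1 We first compute this complex over the locus where the points are distinct, filtering it by the orbits $\Gr^\nu_M$. Perverse degrees are measured relative to the base. Let $\nu^+$ be the dominant conjugate of the $M$-dominant coweight $\nu$.

The $*$-restriction of the source to $\Gr^\nu_M$ lies in degrees $\leq\langle2\rho_P,\nu\rangle$, strictly unless $\nu=\mu$. The $!$-restriction of $\IC^\lambda$ to $\Gr^{\nu^+}_G$ is lisse and lies in degrees $\geq0$, strictly unless $\nu^+=\lambda$. Restricting further to $\Gr^\nu_M$ raises degrees by the codimension
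\[
\langle2\rho,\nu^+\rangle-\langle2\rho_M,\nu\rangle\geq\langle2\rho_P,\nu\rangle,
\]
and this inequality is strict unless $\nu=\nu^+$. So the $!$-restriction of the target lies in degrees $\geq\langle2\rho_P,\nu\rangle$, strictly unless $\nu=\lambda$.

If $\mu\neq\lambda$, every orbit therefore contributes in degrees $\geq1$. If $\mu=\lambda$, the orbits with $\nu\neq\lambda$ contribute in degrees $\geq2$, and the orbit $\nu=\lambda$ contributes $\Hom(\omega,\omega)$. In this case $H^0$ is a line, and $a\mapsto\overline{a}$ is injective on it by Lemma \ref{l:bar}(b). The image is as claimed, because every $\chM^I$-linear map $V^\lambda_{\chM}\to V^\lambda$ is $\chP^I$-linear.

\step2 Let $Z\subseteq X^I$ be a diagonal stratum of codimension $d>0$. As $W\star\delta$ is ULA, its $*$-restriction to $Z$ is its $!$-restriction shifted by $[2d]$. By Step 1 for a smaller index set, $Z$ contributes to $\Hom(W\star\delta,\delta)$ in degrees $\geq2d$. So the cohomology in degrees $\leq0$ is the one found in Step 1.
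\end{proof}

\subsubsection{}
The action is now determined by evaluation at $1\in\chG$.

\begin{proof}[Proof of Proposition \ref{p:drpl}]
Let $R$ be a commutative algebra in $\Rep(\chM\times\chG)$ concentrated in degree $0$. By \S\ref{s:fact} and Lemma \ref{l:maps},
\[
\Maps(R_{\Ran}\star\delta,\delta)\simeq\lim_{I\twoheadrightarrow J}\{\chP^J\text{-invariant functionals on }R^{\otimes I}\}.
\]
This space is discrete, and a $\chP$-invariant homomorphism $R\to k$ defines a point of it. In particular, evaluation $\mathrm{ev}:\cA\to k$ at $1$ defines a map $\mathrm{act}:\cA_{\Ran}\star\delta\to\delta$.

By Lemma \ref{l:bar}(a), the two sides of the associativity identity are both the point given by $\mathrm{ev}\otimes\mathrm{ev}$, for $R=\cA\otimes\cA$. The unit identity is the case $R=k$. The spaces for $R=\cA^{\otimes n}$ are all discrete, so $\mathrm{act}$ extends uniquely to a module structure. The proof of Lemma \ref{l:maps} applies equally over the open loci where factorization is defined, and gives compatibility with factorization.

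Finally, $\overline{a_\lambda}$ is the inclusion $V^\lambda_{\chM}\subseteq V^\lambda$, so $a_\lambda\neq0$. By Step 1 above, $a_\lambda$ is then invertible on $\Gr^\lambda_M$.
\end{proof}

\section{The Jacquet functors as pull-push functors}\label{S:compare}

\subsection{Comparison of definitions}

In \cite[\S1.4]{FH} the Jacquet functors are written using the closed subspace $\widetilde{\Gr}_P=\pi^{-1}(\fL^+M\backslash\widetilde{S}^0_P)$ of $\Gr_M\times_{\Ran}\Gr_G$, where $\widetilde{S}^0_P$ is the closure of $S^0_P$. The kernels there are $\pi^!\sIC$ and the $!$-extension of $\omega_{\Gr_P}$. The next two paragraphs show that this agrees with the definition that we used.

\subsubsection{}
\emph{The sheaf $\sIC$ is supported on $\widetilde{S}^0_P$.} We may check this at a point $x$. View $s$ as a section of $\cO\boxtimes\cO(\gamma)$ on $\chN\backslash\chG\times\chP^-\backslash\chG$. It is non-zero exactly on the open $\chG$-orbit, which is a copy of $\chG$. Hence
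\[
\cO(\chG)\simeq\colim_m\,(e^{-m\gamma}\boxtimes V^{m\gamma})\otimes\cA.
\]
This gives the familiar formula $\colim_m e^{-m\gamma}\star\delta\star V^{m\gamma}$ for the fiber of $\sIC$ (cf.\ \cite{Ga1,DL1,FH}). By \eqref{eq:MV}, the $m$-th term is supported on the closure of $t^{-m\gamma}\fL^+N_P\cdot t^{m\gamma}\subseteq S^0_P$.

\subsubsection{}
\emph{The sheaf $\pi^!\bj$ is the $!$-extension of $\omega_{\Gr_P}$.} Locally on $\Gr_M$, the inclusion $\Gr_P\subseteq\Gr_M\times_{\Ran}\Gr_G$ is the base change of $S^0_P\subseteq\Gr_G$ along a map $Y\to X^I$ of finite type. The object $c$ in the proof of Theorem \ref{t:standard} is ULA over $X^I$. Its $!$-pullback to $Y$ is therefore its $*$-pullback tensored with a complex coming from $Y$, and is still killed by $\pres$. So that proof applies over $Y$, and identifies the pullback of $\bj$ with the $!$-extension of the dualizing sheaf.

\end{document}
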